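# Stable Patterns in Time and Space from a Single Morphogen in Two Layers of Any Thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single morphogen diffusing through nonlinearly coupled layers has been seen numerically to form stripes, oscillations and waves. These simulations were guided by a formal thin-layer reduction, in which waves require three layers. Here we analyse the full two-dimensional model. For two layers of arbitrary length, thicknesses and diffusivities, we prove that a Hopf bifurcation to stable oscillations is always possible with strictly decreasing kinetics. Turing and Turing-wave bifurcations to stable stripes and stable standing waves, of any prescribed mode, are possible if and only if the two diffusivities differ. Two layers are therefore the minimum for all three behaviours. The waves arise from a diffusive echo across the depth of a layer, which the reduction discards. For any number of layers, we show that each instability needs an interface whose flux increases with both adjacent concentrations or decreases with both. This sharpens the reactivity condition known for the reduced model.

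## 1 Introduction

A basic question about any mechanism of pattern formation is how little it needs in order to work. Turing's instability [2] needs two species with different diffusivities. A single species on a convex domain with no-flux boundaries has no stable inhomogeneous steady state [3, 4]. The Turing-wave instability, in which the first growing mode oscillates in both time and space, needs three species in classical reaction-diffusion systems [5, 6].

Spatial structure can take the place of some of this chemistry. Coupling to a diffusive bulk changes the conditions for patterning and can induce oscillations in multi-species models [7–10]. A scalar field can undergo Hopf bifurcations through nonlocal boundary feedback [11] or dynamic boundary conditions, the latter having recently been analysed rigorously in one dimension [12, 13]. Second time derivatives allow wave instabilities with fewer species [14].

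Mahashri, Krause, Chandru and Woolley [1] proposed a model in which one morphogen occupies $N$ stacked layers and crosses their interfaces by a nonlinear flux. They formally reduced it to an $N$-component system on a line, and showed that instability of this system requires a reactive coupling matrix. Their simulations of the full model show Turing patterns and oscillations with two layers, and waves with three. Valdés López, Hernández and Herrera-Hernández [15] have since given Turing conditions and simulations for a related two-field description of intracellular and extracellular space. To our knowledge, no stable pattern has been proved to exist in the full layered model, and its range of instabilities at finite thickness has not been determined.

Here we determine which of the three instabilities can occur, for every choice of geometry and diffusivities, and prove that they lead to stable patterns. The answer differs from that of the reduced model, because two layers already support Turing-wave instabilities. A disturbance at the interface travels into a layer and returns after a delay, which supplies the degree of freedom otherwise provided by a third species.

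Section 2 gives the model and the results. Section 3 establishes necessary conditions and an exact dispersion relation. Section 4 constructs the three instabilities, and Section 5 proves that the resulting patterns are stable. Section 6 discusses limitations and open questions.

## 2 General model and main results

Let $\Omega_i=(0,L)\times(\hat H_{i-1},\hat H_i)$, where $\hat H_i=H_1+\dots+H_i$ and $\hat H_0=0$. The model of [1] is

$$\partial_tu_i=D_i\nabla^2u_i+f_i(u_i)\quad\text{in }\Omega_i,\qquad 1\le i\le N,\tag{1}$$

$$D_i\partial_yu_i=g_i(u_{i+1},u_i)=D_{i+1}\partial_yu_{i+1}\quad\text{on }y=\hat H_i,\qquad 1\le i<N,\tag{2}$$

with no flux through the outer boundary. The functions $f_i$ and $g_i$ are smooth, and the coupling constant of [1] is absorbed into $g_i$.

A *base state* is a steady state $u^*(y)$ independent of $x$. We call it *flat* if it is constant in each layer. At a base state, set

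$$V_i(y)=-f_i'(u_i^*(y)),\qquad a_i=\frac{\partial g_i}{\partial u_{i+1}},\qquad b_i=\frac{\partial g_i}{\partial u_i}.$$

Perturbations $e^{\lambda t}\cos(kx)Y(y)$ satisfy

$$D_iY_i''=(\lambda+D_ik^2+V_i)Y_i,\qquad D_iY_i'=a_iY_{i+1}+b_iY_i=D_{i+1}Y_{i+1}'\ \text{ at }y=\hat H_i,\tag{3}$$

with $Y_1'(0)=Y_N'(\hat H_N)=0$. Let $\Sigma(k)$ be the set of eigenvalues $\lambda$.

The base state is *at onset with wavenumber $k_c$* if two conditions hold:

- $\Sigma(k)\subset\{\operatorname{Re}\lambda<0\}$ for every real $k\ge0$ other than $k_c$.
- The part of $\Sigma(k_c)$ in $\{\operatorname{Re}\lambda\ge0\}$ is an algebraically simple eigenvalue $0$, or an algebraically simple pair $\pm i\omega$ with $\omega>0$.

The onset is of *Turing* type if $k_c>0$ and the eigenvalue is $0$. For an imaginary pair, it is of *Hopf* type if $k_c=0$ and of *Turing-wave* type if $k_c>0$.

### 2.1 Results

**Theorem 1.** *Let $N=2$, let $L,H_1,H_2,D_1,D_2>0$ be arbitrary, and let $q\ge1$ be an integer. Consider the cases*

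- *(H) Hopf type, with $k_c=0$;*
- *(T) Turing type, with $k_c=q\pi/L$ and $D_1\ne D_2$;*
- *(W) Turing-wave type, with $k_c=q\pi/L$ and $D_1\ne D_2$.*

*In each case there are smooth kinetics with $f_i'<0$ and a family of cubic polynomial fluxes $g^\nu$, sharing a positive base state $u^*$ that is at onset of the stated type when $\nu=0$. For every small $\nu>0$, problem (1)–(2) has an exponentially stable solution*

$$u=u^*(y)+\sqrt\nu\,\operatorname{Re}\!\big(e^{i\omega_\nu t}Y(y)\big)\cos(k_cx)+O(\nu),\tag{4}$$

*where $Y\neq0$ is a critical eigenfunction. In case (T) the solution is steady and $\omega_\nu=0$. In cases (H) and (W) it is periodic in time, $\omega_\nu\to\omega>0$, and the stability is orbital.*

*The kinetics can be taken affine, and the base state flat, in cases (H) and (T). The same holds in case (W) if $H_1^2/D_1\ne H_2^2/D_2$ and $k_c$ is below a threshold depending only on the $H_i$ and $D_i$.*

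In particular, two layers of equal thickness with constant production and linear decay support stable standing waves on all sufficiently long domains, however close their distinct diffusivities are.

**Theorem 2.** *Let $N\ge1$, with arbitrary thicknesses and kinetics.*

*(a) If all the $D_i$ are equal, no base state is at Turing or Turing-wave onset.*

*(b) If $a_ib_i\le0$ for every $i$, then $\Sigma(k)$ is real and $\max\Sigma(k)$ is strictly decreasing in $k\ge0$. Hence none of the three types of onset occurs.*

*(c) Let $u$ be a steady or time-periodic solution that is not a base state. If $(\partial g_i/\partial u_{i+1})(\partial g_i/\partial u_i)<0$ along $u$, on every interface and at all times, then $u$ is linearly unstable.*

The conditions in (b) and (c) are vacuous for $N=1$, so two layers are necessary. Together with part (a), Theorem 1 therefore classifies the possible onsets in two layers. The patterns also extend to any number of layers.

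**Corollary 3.** *For any $N\ge2$ and any geometry, there are strictly decreasing kinetics and fluxes giving stable oscillations. If the $D_i$ are not all equal, the same is true of stable stripes and of stable standing waves. All interfaces but one can be taken to be Fickian with positive permeability.*

### 2.2 Functional setting

Let $\mathcal A$ be the direct sum of the operators $1-D_i\nabla^2$ with Neumann conditions on $\Omega_i$. For $v=u-u^*$, the weak form of (1)–(2) is $\dot v=-\mathcal Av+\mathcal F(v)$, where

$$\langle\mathcal F(v),\phi\rangle=\sum_i\int_{\Omega_i}\big(f_i(u_i)-f_i(u_i^*)+v_i\big)\phi_i+\sum_i\int_{y=\hat H_i}\big(g_i(u)-g_i(u^*)\big)(\phi_i-\phi_{i+1})\,dx.$$

We take Sobolev spaces layer by layer and put $X=(H^{5/8})'$. Then $\mathcal A$ is sectorial on $X$ with compact resolvent, and $X^{15/16}=H^{5/4}$. Functions in $H^{5/4}$ are continuous on each closed layer, and functions in $H^{5/8}$ have $L^2$ traces. Hence $\mathcal F:X^{15/16}\to X$ is smooth, and the theory of semilinear parabolic equations [16] applies.

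Stability refers to the $H^{5/4}$ norm, which controls the supremum norm. Expansion in cosines shows that the spectrum of the linearisation is $\bigcup_{j\ge0}\Sigma(j\pi/L)$.

## 3 Linear instability analysis

### 3.1 Necessary conditions

*Proof of Theorem 2.* (a) If $D_i=D$ for all $i$, then $\Sigma(k)=\Sigma(0)-Dk^2$. A neutral mode with $k>0$ therefore forces an unstable mode with $k=0$. A similar obstruction for stratified systems appears in [7].

(b) Suppose first that every $a_ib_i<0$. Choose weights $\alpha_i>0$ with $\alpha_ia_i=-\alpha_{i+1}b_i$. Multiplying (3) by $\alpha_i\bar Z_i$ and integrating gives

$$\lambda\sum_i\alpha_i\!\int Y_i\bar Z_i=-\sum_i\alpha_i\!\int\big(D_iY_i'\bar Z_i'+(V_i+D_ik^2)Y_i\bar Z_i\big)+\sum_i(a_iY_{i+1}+b_iY_i)(\alpha_i\bar Z_i-\alpha_{i+1}\bar Z_{i+1})\Big|_{\hat H_i}.$$

The right side is Hermitian, so the spectrum is real. By Rayleigh's principle, $\max\Sigma(k)$ decreases in $k^2$ at a rate of at least $\min_iD_i$.

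If $a_ib_i=0$, the flux at interface $i$ depends on at most one side, and the problem is block triangular. Its spectrum is the union of the spectra of the blocks. The same argument applies to each block, with Robin or Neumann conditions at its ends.

(c) We adapt the standard argument for cooperative systems [17, 18]. Reflect $u$ evenly, so that $x\in\mathbb R/2L\mathbb Z$. The layers then have smooth boundaries, and $u$ is smooth on each closed layer.

In the linearisation, layer $i+1$ acts on layer $i$ with coefficient $a_i$, and layer $i$ acts on layer $i+1$ with coefficient $-b_i$. These coefficients now depend on $(t,x)$, but they have the same fixed sign. Changing the signs of suitable components makes all of them positive.

Let $\Pi$ be the period map of the linearisation on continuous functions, with any period if $u$ is steady. It is compact, and it is strongly positive by the maximum principle and Hopf's lemma. By the Krein–Rutman theorem, its spectral radius $r$ is a simple eigenvalue with a positive eigenfunction. Simplicity makes this eigenfunction even in $x$, so it is a perturbation of the original problem.

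Both $\partial_tu$ and $\partial_xu$ are fixed by $\Pi$, and one of them is nonzero. Thus $r\ge1$. If $r=1$, that derivative has a strict sign in each layer for all $t$ and $x$. This is impossible for the derivative of a periodic function, so $r>1$. ∎

To compare (b) with [1], recall that the coupling matrix $\mathbf L$ of the reduced model satisfies

$$\mathbf v^T\mathbf L\mathbf v=\sum_i(a_iv_{i+1}+b_iv_i)(v_i-v_{i+1}).$$

This form vanishes at $\mathbf 1=(1,\dots,1)^T$, and $\mathbf 1^T\mathbf L=0$. If it is negative semidefinite, then $\mathbf L\mathbf 1=0$, which forces $a_i=-b_i\ge0$ for all $i$. Reactivity therefore excludes only couplings whose linearisation is Fickian. Part (b) excludes an open set of couplings, and does so in the full model.

### 3.2 The dispersion relation for two layers

From now on $N=2$, $a=a_1$, $b=b_1$, $\kappa=k^2$ and $V_i>0$. Reflecting in $y$ if necessary, we assume $D_1\le D_2$.

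For $\operatorname{Re}z>-\min V_i$, let $Z_i$ solve $D_iZ_i''=(z+V_i)Z_i$ in layer $i$, with unit influx at the interface and no flux at the outer wall. Let $G_i(z)$ be its value at the interface. Integration by parts gives

$$\operatorname{Im}G_i(z)=-\operatorname{Im}z\int|Z_i|^2.\tag{5}$$

If the kinetics are affine, $f_i(u)=\mu_i(\bar u_i-u)$, then

$$G_i(z)=\frac{F_i(z+\mu_i)}{\sqrt{D_i}},\qquad F_i(z)=\frac{\coth(\tau_i\sqrt z)}{\sqrt z},\qquad\tau_i=\frac{H_i}{\sqrt{D_i}}.\tag{6}$$

A solution of (3) with interfacial flux $J$ is $J(Z_1,-Z_2)$, with $Z_i$ evaluated at $z=\lambda+D_i\kappa$. The growth rates with $\operatorname{Re}\lambda\ge0$ are therefore exactly the zeros of

$$\Delta(\lambda,\kappa)=1-b\,G_1(\lambda+D_1\kappa)+a\,G_2(\lambda+D_2\kappa).\tag{7}$$

The same calculation solves the inhomogeneous problem. The resolvent is that of the uncoupled layers plus a holomorphic rank-one operator divided by $\Delta$. A simple zero of $\Delta$ is thus an algebraically simple eigenvalue. Moreover, an additional unit flux imposed at the interface has response $(Z_1,-Z_2)/\Delta$. Taking the residue at a simple zero, the spectral projection of this forcing is

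$$(Z_1,-Z_2)/\Delta_\lambda,\qquad\text{where }\Delta_\lambda=\partial_\lambda\Delta.\tag{8}$$

The thin-layer reduction replaces $H_iG_i(z)$ by $1/(z+\mu_i)$. Equation (7) then becomes a quadratic in $\lambda$ whose roots have a sum that decreases with $\kappa$. This is why the reduced two-layer model has no Turing-wave onset.

## 4 Construction of linear instabilities

We now choose $V_1,V_2,a,b$ to give each type of onset. Constant potentials $V_i=\mu_i$ are realised by affine kinetics with the flat base state $u_i^*=\bar u_i>0$. The letter $M$ denotes constants that are independent of the parameter tending to its limit.

### 4.1 Turing instabilities

Let $D_1<D_2$, and prescribe $\kappa_c=k_c^2>0$. Expanding the hyperbolic cotangent in exponentials gives

$$F_i(z)=\int_0^\infty e^{-zt}p_i(t)\,dt,\qquad p_i(t)=\frac1{\sqrt{\pi t}}\sum_{n\in\mathbb Z}e^{-n^2\tau_i^2/t},$$

and $1\le\sqrt{\pi t}\,p_i(t)\le1+\sqrt{\pi t}/\tau_i$. Fix $Q_0\in(D_1/D_2,1)$. By these bounds, we can fix $m>0$ so large that $Q_0e^{-mt}p_2(t)<p_1(t)$ for all $t>0$.

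Take $\mu_1=\mu$ and $\mu_2=\mu+m$. Write $z_i=\mu_i+D_i\kappa$, and define

$$Q(\kappa)=\frac{D_1F_1'(z_1)}{D_2F_2'(z_2)}>0.$$

As $z\to\infty$ we have $F_i''/F_i'=-3/(2z)+O(e^{-\tau_i\sqrt z})$. With $\tau=\min(\tau_1,\tau_2)$, it follows that

$$(\log Q)'=\frac32\,\frac{(D_2-D_1)\mu-D_1m}{z_1z_2}+O\big(e^{-\tau\sqrt{z_1}}\big).$$

For large $\mu$ we have $\mu\le z_1\le z_2\le(D_2/D_1)z_1$, so this expression is positive for all $\kappa\ge0$. Also $Q_c:=Q(\kappa_c)\to D_1/D_2$ as $\mu\to\infty$. Fix $\mu$ so large that $Q$ is strictly increasing and $Q_c<Q_0$.

The function $h(\kappa)=F_1(z_1)-Q_cF_2(z_2)$ satisfies $h'=D_2|F_2'(z_2)|(Q_c-Q)$. It therefore has a strict global maximum at $\kappa_c$. Moreover $h(\kappa)=\int_0^\infty K_\kappa\,dt$, where

$$K_\kappa(t)=e^{-z_1t}\big(p_1(t)-Q_ce^{-(z_2-z_1)t}p_2(t)\big)>0.$$

Choose $b=\sqrt{D_1}/h(\kappa_c)$ and $a=Q_c\sqrt{D_2}/h(\kappa_c)$. Then

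$$\Delta=1-\frac1{h(\kappa_c)}\int_0^\infty e^{-\lambda t}K_\kappa(t)\,dt.$$

For $\operatorname{Re}\lambda\ge0$, the real part of the integral is at most $h(\kappa_c)$, with equality only at $(\lambda,\kappa)=(0,\kappa_c)$. At that point $\Delta_\lambda>0$. This is a Turing onset.

### 4.2 Hopf instabilities

Both oscillatory instabilities come from a regime in which the responses of the two layers nearly cancel. Let $V_1\ge\mu>0$ and let $V_2=\mu_2\ge\mu$ be constant. For large $\ell$ and $0\le C\le3$, take

$$b=(C-\ell)\sqrt{D_1\mu},\qquad a=-\ell\sqrt{D_2\mu}.$$

Using principal square roots, introduce

$$s^2=1+\frac{\lambda+D_1\kappa}\mu,\qquad\delta=\frac{\mu_2-\mu+(D_2-D_1)\kappa}\mu,\qquad s_2^2=s^2+\delta,\qquad E=\frac{\ell\delta}2.\tag{9}$$

If $\operatorname{Re}\lambda\ge0$, then $s$ lies in $\mathcal S=\{\operatorname{Re}s^2\ge1,\ \operatorname{Re}s>0\}$. On $\mathcal S$ we have $\operatorname{Re}s\ge1$ and $|s|\le\sqrt2\operatorname{Re}s$. For $\delta\geq0$ we also have $s_2\in\mathcal S$ and $|s/s_2|\le1$.

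Define $r_1,r_2$ by $\sqrt{D_1\mu}\,G_1=(1+r_1)/s$ and $\sqrt{D_2\mu}\,G_2=(1+r_2)/s_2$. Then (7) becomes

$$s\Delta=s-C+\ell\Big(1-\frac s{s_2}\Big)-R,\qquad R=(C-\ell)r_1+\ell r_2\frac s{s_2}.\tag{10}$$

Here $r_2=\coth(\tau_2\sqrt\mu\,s_2)-1$, and $r_1=\coth(\tau_1\sqrt\mu\,s)-1$ when $V_1=\mu$. The term $R$ measures the signal that returns from inside the layers, and we call it the *echo*. We regard $s,E,C$ as independent variables in (10).

**Lemma 4.** *Suppose $\ell$ is large and $|R|\le1$ for $s\in\mathcal S$, $E\ge0$. Then every zero of $\Delta$ in this set satisfies $|s|+E\le M$. Whenever $|s|+|E|$ is bounded and $s$ is bounded away from zero in the right half-plane,*

$$s^3\Delta=s^3-Cs^2+E-s^2R+O(1/\ell).\tag{11}$$

*Proof.* Since $\operatorname{Re}(1-s/s_2)\ge0$, the real part of (10) gives $\operatorname{Re}s\le4$ at a zero. Thus $|s|\le6$, and (10) gives $|1-s/s_2|\le10/\ell$. It follows that $\delta=s^2((s_2/s)^2-1)=O(1/\ell)$, so $E$ is bounded. Equation (11) is the Taylor expansion of $s/s_2=(1+2E/(\ell s^2))^{-1/2}$. ∎

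We will use the following consequence of Rouché's theorem and Cauchy's estimates. Suppose holomorphic functions of a variable and some parameters converge uniformly near a simple zero of their limit. Then they eventually have exactly one zero nearby. That zero is simple and converges together with all its parameter derivatives.

To construct a Hopf onset, take $V_1=\mu$ and $\ell=\sqrt\mu$, and let $\mu\to\infty$. The echo is exponentially small, so (11) converges to $s^3-Cs^2+E$.

For $C,E>0$ this cubic has one negative root $-r$, determined by $r^3+Cr^2=E$. The number $r$ increases with $E$ and decreases with $C$, with nonzero derivatives. The other two roots have sum $C+r$ and product $r(C+r)$. When $r>C/3$ they are non-real, have positive real part, and satisfy

$$\operatorname{Re}s^2=\tfrac12(C^2-r^2).$$

At $C=2$ and $E=E_0:=4+2\sqrt2$ we have $r=\sqrt2$, which gives a simple pair $s_0,\bar s_0$ with $\operatorname{Re}s_0^2=1$. There $\partial_E\operatorname{Re}s^2<0$ and $\partial_C\operatorname{Re}s^2>0$. For $C=2$ and $E>E_0$, there is no root in $\mathcal S$.

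For large $\mu$, let $s_\mu(E,C)$ be the zero of $\Delta$ near $s_0$. Choose $C_\mu\to2$ so that $\operatorname{Re}s_\mu(E_0,C_\mu)^2=1$. Set $\mu_2=\mu(1+2E_0/\ell)$, so that $E=E_0$ at $\kappa=0$ and $E\ge E_0$ for all $\kappa\geq0$.

By Lemma 4 and compactness, every zero with $\operatorname{Re}\lambda\ge0$ has $(s,E)$ close to $(s_0,E_0)$ or $(\bar s_0,E_0)$ when $\mu$ is large. So $s$ equals $s_\mu(E,C_\mu)$ or its conjugate, and $\partial_E\operatorname{Re}s_\mu^2<0$ gives $\operatorname{Re}s^2\le1$. By (9), $\operatorname{Re}\lambda+D_1\kappa\le0$, which forces $\kappa=0$ and $\operatorname{Re}\lambda=0$. This is a Hopf onset, and the argument includes $D_1=D_2$.

### 4.3 Turing-wave instabilities

Let $D_1<D_2$. We now work near the double root $s=1$ of the cubic at $(C,E)=(3/2,1/2)$, where a small echo has a leading-order effect. Put

$$s=1+\varepsilon w,\qquad C=\tfrac32-\tfrac34\varepsilon\gamma,\qquad E=C-1+\tfrac32\varepsilon^2c.\tag{12}$$

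For bounded $(w,\gamma,c)$, direct expansion gives

$$s^3-Cs^2+E=\tfrac32\varepsilon^2\big(w^2+\gamma w+c+O(\varepsilon)\big).\tag{13}$$

We will arrange that $R\approx\frac32\varepsilon^2\rho e^{-w}$ with $\rho=\pm1$. The limiting characteristic function is then

$$P(w)=w^2+\gamma w+c-\rho e^{-w}.$$

This belongs to a damped oscillator with delayed feedback, whose stability switches are classical [19]. In our problem the stiffness $c$ increases with the wavenumber.

#### The limiting equation

**Lemma 5.** *For each $\rho=\pm1$ there are $\gamma_*\in(0,1)$, $\omega_*>0$ and $c_*>14$ with the following properties. If $\gamma=\gamma_*$ and $c\ge12$, the only zeros of $P$ with $\operatorname{Re}w\ge0$ are $\pm i\omega_*$, and they occur only at $c=c_*$. They are simple, and the branch $w(c,\gamma)$ through $i\omega_*$ satisfies*

$$\operatorname{Re}w_\gamma<0,\qquad\operatorname{Re}w_c=0,\qquad\operatorname{Re}w_{cc}<0\quad\text{at }(c_*,\gamma_*).$$

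*Proof.* Let $\gamma_*=\max_{\omega\ge\pi}(-\rho\sin\omega/\omega)$. The maximum is attained in the first interval on which this function is positive, at the unique solution $\omega_*$ of $\tan\omega=\omega$ in that interval. Thus $\omega_*>5\pi/4$ and $\rho e^{-i\omega_*}=\gamma_*(-1+i\omega_*)$. With $c_*=\omega_*^2-\gamma_*>14$, we have $P(i\omega_*)=0$.

Let $w=\xi+i\omega$ be a zero with $\xi\ge0$, $\gamma=\gamma_*$ and $c\ge12$. The real part of $P=0$ gives

$$\omega^2=c+\xi^2+\gamma_*\xi-\rho e^{-\xi}\cos\omega\ge11>\pi^2.$$

The imaginary part then gives

$$2\xi+\gamma_*=e^{-\xi}(-\rho\sin\omega/\omega)\le\gamma_*.$$

Hence $\xi=0$, $|\omega|=\omega_*$ and $c=c_*$.

At $i\omega_*$ we have $P_w=i\omega_*(2+\gamma_*)$ and $P_{ww}=2+\gamma_*-i\gamma_*\omega_*$. Implicit differentiation yields

$$w_\gamma=-\frac1{2+\gamma_*},\qquad w_c=\frac i{\omega_*(2+\gamma_*)},\qquad\operatorname{Re}w_{cc}=-\frac{\gamma_*}{\omega_*^2(2+\gamma_*)^3}.\qquad∎$$

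#### From an echo to a wave

**Lemma 6.** *Let $\mu$, $\ell$ and $V_1$ depend on $\varepsilon$ in such a way that, as $\varepsilon\to0$:*

1. *$\varepsilon^2\ell\to\infty$;*
2. *$|R|\le M\varepsilon^2$ for $s\in\mathcal S$, $E\ge0$ and $0\le C\le3$;*
3. *under (12), $\varepsilon^{-2}R\to\frac32\rho e^{-w}$ uniformly for $(w,\gamma,c)$ in bounded subsets of $\mathbb C^3$, with $\rho=\pm1$ fixed.*

*Then, for every small $\varepsilon$, there are $\gamma$ and $\mu_2>\mu$ giving a Turing-wave onset at*

$$\kappa_c=\frac{3\varepsilon^2\mu}{(D_2-D_1)\ell}.\tag{14}$$

*Proof.* By (9), (12) and (14),

$$c=c_1-1+\kappa/\kappa_c,$$

where $c_1$ can be assigned any value near $c_*$ by the choice of $\mu_2$. For such values, $\mu_2>\mu$ and $c\ge12$ for all $\kappa\ge0$.

*Step 1: tuning the critical mode.* By (11), (13) and the hypotheses, $\frac23\varepsilon^{-2}s^3\Delta\to P$ uniformly on bounded subsets of $\mathbb C^3$. Let $w^\varepsilon(c,\gamma)$ be the zero near $i\omega_*$. Its scaled growth rate is

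$$h^\varepsilon:=\frac{\operatorname{Re}\lambda}{2\mu\varepsilon}=\operatorname{Re}\Big(w^\varepsilon+\frac\varepsilon2(w^\varepsilon)^2\Big)-\frac{3\varepsilon D_1}{2(D_2-D_1)\ell}\,(c-c_1+1).$$

Near $(c,c_1,\gamma)=(c_*,c_*,\gamma_*)$, this converges to $\operatorname{Re}w(c,\gamma)$ with all derivatives.

Consider the two equations $h^\varepsilon=\partial_ch^\varepsilon=0$ at $c=c_1$, for the unknowns $(\gamma,c_1)$. By Lemma 5, the limiting equations hold at $(\gamma_*,c_*)$, with Jacobian determinant $\operatorname{Re}w_\gamma\operatorname{Re}w_{cc}\ne0$. They therefore have a solution tending to $(\gamma_*,c_*)$, which we fix. Since $\partial_c^2h^\varepsilon<0$, we have $h^\varepsilon<0$ for $c\ne c_1$ in a fixed neighbourhood of $c_*$. At $c=c_1$, that is at $\kappa=\kappa_c$, there is a simple nonzero imaginary pair.

*Step 2: excluding all other modes.* Take any zero of $\Delta$ with $\operatorname{Re}\lambda\ge0$ and $\kappa\ge0$, and write $s=\sigma+i\zeta$. By Lemma 4, $s$ is bounded and

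$$s^3-Cs^2+E=O(\varepsilon^2).\tag{15}$$

The imaginary part of the left side is $\zeta(3\sigma^2-\zeta^2-2C\sigma)$. Since $\sigma^2-\zeta^2\ge1$,

$$3\sigma^2-\zeta^2-2C\sigma\ge(\sigma-1)(2\sigma-1)+\tfrac32\varepsilon\gamma\sigma\ge\tfrac32\varepsilon\gamma.$$

Hence $\zeta=O(\varepsilon)$. Using $C\le3/2$ and $\sigma\ge1$, the real part of (15) now gives

$$(\sigma-1)^2\big(\sigma+\tfrac12\big)+\tfrac32\varepsilon^2c\le\sigma^3-C\sigma^2+E=O(\varepsilon^2).$$

Thus $w$ and $c$ are bounded independently of $\varepsilon$, with $\operatorname{Re}w\ge0$ and $c\ge12$. By Lemma 5, the only possible limit points of $(w,c)$ are $(\pm i\omega_*,c_*)$. For small $\varepsilon$, the zero therefore lies on the branch of Step 1 or its conjugate, and so it belongs to the critical pair. ∎

It remains to produce the echo. We do this in two ways.

#### An echo from an outer wall

Suppose $\tau_1\ne\tau_2$, and let $\tau=\min(\tau_1,\tau_2)$. Take

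$$V_1=\mu=\frac1{4\tau^2\varepsilon^2},\qquad\ell=\tfrac34\varepsilon^2e^{1/\varepsilon}.$$

We use $\coth z-1=2e^{-2z}(1+O(e^{-2\operatorname{Re}z}))$ as $\operatorname{Re}z\to\infty$. This gives $|r_1|+|r_2|\le Me^{-1/\varepsilon}$ for $s\in\mathcal S$ and $E\geq0$, so hypotheses 1 and 2 hold.

For bounded $(w,\gamma,c)$ we have $s_2=s+O(1/\ell)$. The layer with the smaller $\tau_i$ therefore has $\ell r_i=\frac32\varepsilon^2(e^{-w}+o(1))$, while the other has $\ell r_i=o(\varepsilon^2)$. By (10), hypothesis 3 holds with $\rho=-1$ if $\tau_1<\tau_2$, and with $\rho=1$ if $\tau_2<\tau_1$.

Formula (14) becomes

$$\kappa_c=\frac{e^{-1/\varepsilon}}{(D_2-D_1)\tau^2\varepsilon^2}.$$

This is continuous in $\varepsilon$ and tends to zero. Every sufficiently small $k_c>0$ is therefore attained with affine kinetics and a flat base state.

#### An echo from the kinetics

Now let $\tau_1,\tau_2$ and $\kappa_c>0$ be arbitrary. Take $\ell=e^{2/\varepsilon}$, define $\mu$ by (14), and set $T_i=\tau_i\sqrt\mu$. Then $T_i$ is a constant multiple of $e^{1/\varepsilon}/\varepsilon$.

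Fix a smooth $\chi\ge0$ supported in $[0,1]$. Write $\hat\chi(s)=\int\chi(\xi)e^{-2s\xi}\,d\xi$, and normalise so that $\hat\chi(1)=1$. In the scaled depth $\xi=(H_1-y)\sqrt{\mu/D_1}\in[0,T_1]$, let

$$V_1=\mu\big(1+W(\xi)\big),\qquad W(\xi)=\vartheta\,\chi\Big(\xi-\frac1{2\varepsilon}\Big),\qquad\vartheta=\tfrac32\varepsilon^2e^{-1/\varepsilon}.$$

Then $\sqrt{D_1\mu}\,G_1=\varphi(0)$, where

$$\varphi''=(s^2+W)\varphi,\qquad\varphi'(0)=-1,\qquad\varphi'(T_1)=0.$$

The following estimates are uniform for $\operatorname{Re}s^2\ge1/2$ and $\operatorname{Re}s>0$. The solution with $W=0$ is

$$\varphi_0=\frac{\cosh(s(T_1-\xi))}{s\sinh(sT_1)}=\frac{e^{-s\xi}+O(e^{-T_1/2})}s,\qquad\|\varphi_0\|_{L^2}\le\frac M{|s|}.$$

The difference $\varphi-\varphi_0$ solves $(-\partial_\xi^2+s^2+W)(\varphi-\varphi_0)=-W\varphi_0$ with Neumann conditions. The energy estimate gives $\|\varphi-\varphi_0\|_{L^2}\le2\|W\|_\infty\|\varphi_0\|_{L^2}$. Green's identity gives $\varphi(0)-\varphi_0(0)=-\int W\varphi\varphi_0$. Combining these,

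$$r_1=-\frac\vartheta s\,e^{-s/\varepsilon}\hat\chi(s)+O\big(\vartheta^2+e^{-T_1/2}\big).$$

Now $\ell\vartheta^2=O(\varepsilon^4)$ and $\ell e^{-T_i/2}=o(\varepsilon^2)$. On the sets in hypotheses 2 and 3, it follows that

$$R=\tfrac32\varepsilon^2\Big(1-\frac C\ell\Big)e^{-(s-1)/\varepsilon}\,\frac{\hat\chi(s)}s+o(\varepsilon^2).$$

Lemma 6 therefore applies with $\rho=1$.

We must still realise $V_1$ as $-f_1'(u_1^*)$. Let $U$ solve $D_1U''=V_1U$ with $U(0)=0$ and $U'(0)=1$. Since $V_1>0$, we have $U>0$ on $(0,H_1]$. Define

$$u_1^*(y)=\bar u_1+\int_0^yU,\qquad f_1(u_1^*(y))=-D_1U'(y),$$

with $\bar u_1>0$. The function $u_1^*$ is strictly increasing, so $f_1$ is well defined on its range. It is a steady state in layer 1, and differentiation gives $f_1'(u_1^*)=-V_1$. Since $V_1=\mu$ near both ends of the layer, $f_1$ is affine near both ends of this range. It thus extends smoothly to $\mathbb R$ with $f_1'\le-\mu$.

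The interfacial flux is $J^*=D_1U(H_1)$. In layer 2 take $f_2=\mu_2(\bar u_2-u)$ and

$$u_2^*(y)=\bar u_2-\frac{J^*\cosh(m_2(\hat H_2-y))}{D_2m_2\sinh(m_2H_2)},\qquad m_2=\sqrt{\mu_2/D_2}.$$

This profile carries the same flux, and it is positive for large $\bar u_2$. We have obtained a Turing-wave onset for every geometry and every $k_c>0$.

#### An example without exponentially large parameters

The large parameters above serve to cover every geometry. When the layer with the larger diffusivity also has the longer crossing time, a simple flux already gives a wave as its first instability.

**Proposition 7.** *Let $D_1<D_2$ and $\tau_1<\tau_2$. Take $V_1=V_2=\mu$ and $(b,a)=-\Lambda(H_1,H_2)$. For every small $\mu>0$, stability with respect to all $k\geq0$ is first lost, as $\Lambda$ increases from zero, at some $\Lambda_c>0$. All neutral modes at $\Lambda_c$ have $k>0$ and nonzero frequency.*

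*Proof.* The partial fraction expansion of $\coth$ shows that $\tau_iF_i$ is the Laplace transform of $\Theta_i(t)=\sum_{n\in\mathbb Z}e^{-n^2\pi^2t/\tau_i^2}$. Hence

$$\Delta=1-\Lambda\int_0^\infty e^{-\lambda t}K_\kappa\,dt,\qquad K_\kappa=e^{-\mu t}\big(e^{-D_2\kappa t}\Theta_2-e^{-D_1\kappa t}\Theta_1\big).$$

Here $K_0>0$ and $K_\kappa\le K_0$. Let $\Lambda_0(\mu)=1/\int K_0$. For $\Lambda<\Lambda_0$, the mode $k=0$ is stable and no wavenumber has a real eigenvalue $\lambda\ge0$.

Next, $\tau_iF_i(z)=1/z+\tau_i^2/3-\tau_i^4z/45+O(z^2)$, so $\Lambda_0$ extends continuously to $\mu=0$. At $\mu=0$ and $\Lambda=\Lambda_0(0)$, putting $\lambda=\varepsilon w$ and $\kappa=\varepsilon^3$ gives

$$\frac\Delta{\varepsilon\Lambda_0}\longrightarrow\frac{\tau_2^4-\tau_1^4}{45}\,w+\frac{D_2-D_1}{w^2}$$

locally uniformly for $w\ne0$. The limit has simple zeros with arguments $\pm\pi/3$. So for a fixed small $\varepsilon$ there is an unstable eigenvalue. It persists for small $\mu>0$ and for $\Lambda$ slightly below $\Lambda_0(\mu)$.

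Finally, the $G_i$ are bounded for $\operatorname{Re}\lambda\ge0$ and tend to zero as $|\lambda|+\kappa\to\infty$. There is therefore a least $\Lambda_c\in(0,\Lambda_0)$ at which some eigenvalue has $\operatorname{Re}\lambda\ge0$. By continuity of zeros, every such eigenvalue is neutral. By the first paragraph, it has $k>0$ and $\lambda\ne0$. ∎

## 5 Stable patterns

We use the centre manifold theorem in the following form [16, Ch. 6; 20]. Suppose the spectrum in the closed right half-plane consists of finitely many imaginary eigenvalues. Then there is a locally invariant, exponentially attracting manifold tangent to their spectral subspace, with any prescribed finite smoothness in the state and the parameter. Small hyperbolic stable equilibria and periodic orbits on this manifold are exponentially stable, respectively orbitally stable, in the full equation.

*Proof of Theorem 1.* Take the appropriate onset from Section 4, with critical eigenvalue $\lambda_c\in\{0,i\omega\}$. Let $J^*$ be the flux of the base state, which is zero in the flat cases. With $v_i=u_i-u_i^*(H_1)$, define

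$$g^\nu=J^*+av_2+bv_1+\nu\psi-B\psi^3,\qquad\psi=a'v_2+b'v_1.\tag{16}$$

The base state solves (1)–(2) for every $\nu$. At $\nu=0$, the critical eigenfunction is $\Phi=(Z_1,-Z_2)\cos(k_cx)$, and all noncritical spectrum lies strictly in the left half-plane.

We choose real $a',b'$ so that, at the critical point,

$$b'G_1-a'G_2=\Delta_\lambda.\tag{17}$$

In the Turing case this is possible because $G_1>0$. In the oscillatory cases, $G_1$ and $G_2$ are linearly independent over $\mathbb R$. Indeed, $G_2$ is non-real by (5), and $G_1=rG_2$ with real $r$ would turn $\Delta=0$ into $(br-a)G_2=1$. So (17) can be solved in these cases too.

By (7) and (17), the critical eigenvalue satisfies $d\lambda/d\nu=1$ at $\nu=0$. Equation (17) also gives $\psi(\Phi)=\Delta_\lambda\cos(k_cx)$. By (8), an interfacial forcing contributes to the amplitude equation its $\cos(k_cx)$ coefficient divided by $\Delta_\lambda$.

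In case (T) the kinetics are affine, so the equation for $u-u^*$ is odd. Writing $u-u^*=A\Phi+\cdots$, the reduced equation is

$$\dot A=\lambda(\nu)A-\tfrac34B\Delta_\lambda^2A^3+O(|\nu||A|^3+|A|^5).$$

For $B>0$ and small $\nu>0$, it has two hyperbolic stable equilibria of size $\sqrt\nu$.

In cases (H) and (W), write $u-u^*=A\Phi+\bar A\bar\Phi+\cdots$. The resonant part of $\psi^3$ is $3|\Delta_\lambda|^2\Delta_\lambda|A|^2A\cos^3(k_cx)$. The normal form is therefore

$$\dot A=\lambda(\nu)A+\big(\beta_0-3nB|\Delta_\lambda|^2\big)|A|^2A+O(|\nu||A|^3+|A|^4),$$

where $n=1$ in case (H) and $n=3/4$ in case (W). The constant $\beta_0$ collects the contributions of the nonlinear kinetics. It is independent of $B$, and it vanishes for affine kinetics.

Choose $B$ so large that the cubic coefficient has negative real part. The Hopf bifurcation is then supercritical, giving a hyperbolic stable periodic orbit of size $\sqrt\nu$. In every case the centre manifold differs from the critical subspace by $O(|A|^2+|\nu||A|)$, which gives (4). ∎

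These solutions stay near a positive base state. The polynomial (16) may therefore be modified away from that state, for example to make the flux bounded. Being hyperbolic, the solutions also persist under small smooth changes of the kinetics and flux [16].

*Proof of Corollary 3.* Apply Theorem 1 to an adjacent pair of layers, chosen with different diffusivities in cases (T) and (W). Give the other layers stable affine kinetics and set the other fluxes to zero. The resulting solution is hyperbolic and stable. Replacing those fluxes by $\eta(u_{i+1}-u_i)$ is a small smooth perturbation of $\mathcal F$ for small $\eta>0$. The solution therefore persists, remains stable, and is uniformly close to the original pattern. ∎

**Remark 8 (travelling waves).** Suppose that in case (W) the lateral conditions are periodic with period $2L$. The critical modes are then $e^{i(\omega t\pm k_cx)}$, with amplitudes $A_\pm$. The same calculation shows that (16) contributes

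$$-3B|\Delta_\lambda|^2\big(|A_\pm|^2+2|A_\mp|^2\big)A_\pm$$

to the $O(2)$-equivariant normal form. For large $B$, both cubic coefficients have negative real part, and the cross coefficient is the more negative. This is the standard criterion for supercritical, orbitally stable travelling waves [21, Ch. XVII].

## 6 Conclusion

We have shown that two layers of any thickness are enough for one morphogen to form stable oscillations, stripes and standing waves. The last two can emerge from a base state exactly when the diffusivities differ. The kinetics can be strictly decreasing, so neither layer is unstable on its own. At onset, some interface must respond in the same direction to the concentrations on its two sides.

Our results also identify something that the thin-layer reduction loses. Averaging over depth gives each layer a single relaxation rate, whereas a layer of finite depth has infinitely many. In the full model these act as a delay, and they allow a wave instability that the reduced two-layer system cannot have.

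The patterns constructed here have small amplitude. The general wave constructions use large and finely balanced fluxes, and although the patterns persist on open sets of parameters, we have not estimated the size of these sets. Two further questions remain. We do not know whether affine kinetics can give a Turing-wave onset when $H_1^2/D_1=H_2^2/D_2$. Also, Theorem 2(a) concerns instabilities of base states, and does not exclude large-amplitude patterns when the diffusivities are equal.

## References

1. N. Mahashri, A. L. Krause, M. Chandru and T. E. Woolley. Patterns in time and space from a single morphogen via nonlinear layering. arXiv:2605.05063, 2026.
2. A. M. Turing. The chemical basis of morphogenesis. *Phil. Trans. R. Soc. Lond. B* 237:37–72, 1952.
3. R. G. Casten and C. J. Holland. Instability results for reaction diffusion equations with Neumann boundary conditions. *J. Differential Equations* 27:266–273, 1978.
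4. H. Matano. Asymptotic behavior and stability of solutions of semilinear diffusion equations. *Publ. RIMS* 15:401–454, 1979.
5. S. Hata, H. Nakao and A. S. Mikhailov. Sufficient conditions for wave instability in three-component reaction-diffusion systems. arXiv:1302.0683, 2013.
6. E. Villar-Sepúlveda and A. R. Champneys. General conditions for Turing and wave instabilities in reaction-diffusion systems. *J. Math. Biol.* 86:39, 2023.
7. A. L. Krause, V. Klika, J. Halatek, P. K. Grant, T. E. Woolley, N. Dalchau and E. A. Gaffney. Turing patterning in stratified domains. *Bull. Math. Biol.* 82:136, 2020.
8. H. Levine and W.-J. Rappel. Membrane-bound Turing patterns. *Phys. Rev. E* 72:061912, 2005.
9. A. Gomez-Marin, J. Garcia-Ojalvo and J. M. Sancho. Self-sustained spatiotemporal oscillations induced by membrane-bulk coupling. *Phys. Rev. Lett.* 98:168303, 2007.
10. F. Paquin-Lefebvre, W. Nagata and M. J. Ward. Pattern formation and oscillatory dynamics in a two-dimensional coupled bulk-surface reaction-diffusion system. *SIAM J. Appl. Dyn. Syst.* 18:1334–1390, 2019.
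11. P. Guidotti and S. Merino. Hopf bifurcation in a scalar reaction diffusion equation. *J. Differential Equations* 140:209–222, 1997.
12. M. Pelz and A. Scheel. Oscillations in a scalar differential equation coupled to a diffusive field. arXiv:2604.01135, 2026.
13. M. Pelz. Dynamical behavior of diffusively coupled scalar differential equations as Wentzell boundary conditions. arXiv:2608.08537, 2026.
14. J. S. Ritchie, A. L. Krause and R. A. Van Gorder. Turing and wave instabilities in hyperbolic reaction-diffusion systems: the role of second-order time derivatives and cross-diffusion terms on pattern formation. arXiv:2204.13820, 2022.
15. A. Valdés López, D. Hernández and E. C. Herrera-Hernández. Single-morphogen Turing instability driven by nonlinear intracellular–extracellular coupling. arXiv:2606.20843, 2026.
16. D. Henry. *Geometric Theory of Semilinear Parabolic Equations*. Lecture Notes in Mathematics 840, Springer, 1981.
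17. K. Kishimoto and H. F. Weinberger. The spatial homogeneity of stable equilibria of some reaction-diffusion systems on convex domains. *J. Differential Equations* 58:15–21, 1985.
18. M. W. Hirsch. Stability and convergence in strongly monotone dynamical systems. *J. Reine Angew. Math.* 383:1–53, 1988.
19. K. L. Cooke and Z. Grossman. Discrete delay, distributed delay and stability switches. *J. Math. Anal. Appl.* 86:592–627, 1982.
20. M. Haragus and G. Iooss. *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems*. Springer, 2011.
21. M. Golubitsky, I. Stewart and D. G. Schaeffer. *Singularities and Groups in Bifurcation Theory, Volume II*. Springer, 1988.
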